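\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ls}{\mathcal{L}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The Jacobian Spectrum and the Width Needed\\ to Train Deep Nonlinear Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The singular values of the input-output Jacobian of a random neural network are studied because they are believed to decide whether the network can be trained. We prove a quantitative form of this belief for fully connected $\tanh$ networks of width $n$ and depth $L$, at or near the critical gain, whose initial weights interpolate between Gaussian and orthogonal matrices. Let $v_L$ be the normalized second moment of the free convolution describing the Jacobian spectrum. If $n\ge Cv_L$, where $C$ depends on the data but not on the depth, then gradient descent converges to zero loss at a geometric rate independent of the depth. At the critical gain this is sharp up to a logarithm: if $n\le cv_L/\log L$, then it stalls for $\exp(cv_L/n)$ steps. Thus a width linear in the depth suffices for Gaussian weights, and a width independent of the depth suffices under dynamical isometry. The proof bounds the density of the trained weights with respect to the initial ones, which reduces training to moment estimates for the untrained network.
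\end{abstract}

\section{Introduction}

A very deep network can be trained only if its initial weights are chosen with care. The principle of \emph{dynamical isometry} \cite{SMG,PSG17,PSG18} says that the singular values of the input-output Jacobian should stay concentrated as the depth grows. It has been used to train networks with ten thousand layers and no skip connections \cite{Xi}, and it is the reason why these Jacobians entered random matrix theory.

We consider the network with $L$ layers of width $n$
\begin{equation}\label{rec}
x^0=x,\qquad y^l=\sigma W^lx^{l-1},\qquad x^l=\varphi(y^l),\qquad l=1,\dots,L .
\end{equation}
Here $x\in\R^n$, $|x|^2=n$, the function $\varphi=\tanh$ acts on each component, and $\sigma$ is the gain, whose critical value is $1$. Inputs of smaller dimension are padded with zeros. The initial weights are
\begin{equation}\label{wl}
W^l=\sqrt{1-t}\,O^l+\sqrt{t/n}\,X^l ,
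\end{equation}
where the $O^l$ are Haar orthogonal matrices, the $X^l$ have independent standard Gaussian entries, and all these matrices are independent. The case $t=\sigma=1$ is the usual Gaussian initialization. With $\gamma$ a standard Gaussian variable, the mean squares of the components of $y^l$ and $x^l$ at infinite width are
\begin{equation}\label{ql}
q_l=\sigma^2w_{l-1},\qquad w_l=\E\,\varphi^2(\sqrt{q_l}\gamma),\qquad w_0=1 .
\end{equation}

The Jacobian is $J=\sigma^LD^LW^L\cdots D^1W^1$, where $D^l=\operatorname{diag}\varphi'(y^l)$. Pennington, Schoenholz and Ganguli \cite{PSG18} proposed that, for fixed $L$ and $n\to\infty$, the eigenvalue distribution of $JJ^T$ is the free multiplicative convolution of the limiting distributions of the matrices $(D^l)^2$ and $\sigma^2W^l(W^l)^T$. Pastur \cite{Pa} proved this for Gaussian weights and biases; see \cite{PS,Ya,CH} for other settings and \cite{BSS} for a recent application. Normalized variances add under this convolution. Hence, for the weights (\ref{wl}), its second moment divided by the square of its first is
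\begin{equation}\label{vl}
v_L=1+Lt(2-t)+\sum_{l=1}^L\Big(\frac{\E\,\varphi'(\sqrt{q_l}\gamma)^4}{(\E\,\varphi'(\sqrt{q_l}\gamma)^2)^2}-1\Big).
\end{equation}
Dynamical isometry corresponds to bounded $v_L$, while for Gaussian weights $v_L\ge L$.

To train the network we take an independent standard Gaussian vector $a\in\R^n$, inputs $x_1,\dots,x_N$ and labels $z_1,\dots,z_N\in[-1,1]$, and put
\begin{equation}\label{loss}
f(x;W)=\frac{\ip{a}{x^L}}{\sqrt{nw_L}},\qquad
\Ls(W)=\frac12\sum_{\alpha=1}^N\big(f(x_\alpha;W)-z_\alpha\big)^2 .
\end{equation}
Gradient descent acts on all the matrices $W=(W^1,\dots,W^L)$, starting from the weights $W_0$ of (\ref{wl}):
\begin{equation}\label{gd}
W_{k+1}=W_k-\frac{\eta}{nL}\nabla\Ls(W_k).
\end{equation}
We ask how wide the network must be for (\ref{gd}) to succeed.

For \emph{linear} networks the answer is known. Du and Hu \cite{DH} showed that with Gaussian weights a width nearly linear in $L$ suffices. Hu, Xiao and Pennington \cite{HXP} showed that this is nearly necessary, and that with orthogonal weights the width need not depend on $L$.

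For nonlinear networks the ratio $L/n$ governs the fluctuations at a Gaussian initialization \cite{HN,Ha,LNR}, and perturbation theory suggests that it also governs training \cite{RYH}. Calculations and experiments indicate that orthogonal weights remove this dependence on the depth \cite{DKR}. The convergence theorems for standard random initializations, however, need a width exponential in $L$ \cite{DLL} or a high power of $L$, for instance $L^{12}$ for the ReLU networks of \cite{ALS,ZG}. Narrower networks have been treated from specially constructed starting points \cite{NM,Ch}. To our knowledge, neither the linear bound nor the depth-independent bound was known for a nonlinear network of the form (\ref{rec}) with isotropic random weights.

We prove both, as the two ends of one statement: \emph{the required width is $v_L$}, up to a factor depending on the data in the upper bound and a logarithm in the lower bound.

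The difficulty is that a random network of large depth is well behaved only because of cancellations between independent layers. After one step of (\ref{gd}) every layer depends on all the others. The usual remedy is to estimate the network uniformly in a ball around $W_0$, and this is where powers of $L$ are lost. We make no uniform estimate. We show instead that the law of $W_k$, outside a small exceptional event, has a density with respect to the law of $W_0$ which is bounded independently of $n$ and $L$. Whatever is very unlikely for the untrained network is then unlikely for the trained one. The tools come from the theory of nonlinear transformations of Gaussian measures \cite{Ra,Cr,ABT}.

Section 2 states the results, derives the upper bound from Section 3, and proves the lower bound. Section 3 contains a dimension-free theorem on gradient descent from a Gaussian point, followed by the estimates for the untrained network which verify its hypotheses.

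\section{Main Results and their Proofs}

We fix $t_0\in(0,1]$ and $\sigma_0\ge0$ and assume throughout that
\begin{equation}\label{range}
t_0/L\le t\le1,\qquad 1\le\sigma\le1+\sigma_0L^{-1/2}.
\end{equation}
The positive constants $c,C$, including those in exponents and in $O(\cdot)$, depend only on $t_0,\sigma_0$ and may change from line to line. We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable or vector, and $\|\cdot\|$, $\|\cdot\|_{\HS}$ for the operator and Hilbert--Schmidt norms.

We have $\varphi(y)=yT(y^2)$, where $T$ has bounded derivatives of every order on $[0,\infty)$, and
\begin{equation}\label{phi}
T(0)=1,\quad T'(0)=-\tfrac13,\quad |\varphi|,|\varphi'|,|\varphi''|\le1,\quad
\frac{y^2}{1+y^2}\le\varphi^2(y)\le\frac{y^2}{1+2y^2/3}.
\end{equation}
By the Jensen and Schwarz inequalities, $2/3\le w_l^{-1}-q_l^{-1}\le3$. Therefore
\begin{equation}\label{wsum}
c\sum_{k=0}^l\sigma^{-2k}\le\frac1{w_l}\le C\sum_{k=0}^l\sigma^{-2k},
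\qquad cq_l\le w_l\le q_l\le C(l^{-1}+L^{-1/2}).
\end{equation}
The $l$th term of the sum in (\ref{vl}) is $O(q_l^2)$, so
\begin{equation}\label{qsum}
\sum_{l=1}^Lq_l^2\le C,\qquad cLt\le v_L\le CLt .
\end{equation}

The neural tangent kernel \cite{JGH} is
\[
\Theta(x,x';W)=(nL)^{-1}\ip{\nabla f(x;W)}{\nabla f(x';W)} .
\]
To write its infinite-width value, let $\kappa_l(\tau)=w_l^{-1}\E\,\varphi(\sqrt{q_l}\gamma)\varphi(\sqrt{q_l}\gamma')$, where $\gamma,\gamma'$ are standard Gaussian variables with correlation $\tau$, and put
\begin{equation}\label{ntk}
\Theta^\infty(x,x')=\frac1L\sum_{l=1}^L\tau_{l-1}\prod_{k=l}^L\kappa_k'(\tau_{k-1}),\qquad
\tau_0=\frac{\ip{x}{x'}}n,\quad\tau_l=\kappa_l(\tau_{l-1}).
\end{equation}

\begin{theorem}\label{t:main}
Assume (\ref{range}), and let $\lambda\in(0,1]$ be a lower bound for the eigenvalues of $\{\Theta^\infty(x_\alpha,x_\beta)\}_{\alpha,\beta=1}^N$. Suppose that
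\begin{equation}\label{width}
0<\eta\le c(\lambda/N)^8,\qquad n\ge\eta^{-C}v_L .
\end{equation}
Then there is an event $\Omega_*$ of probability at least $1-\exp(-c\eta^{-1/4})$ on which the iterates (\ref{gd}) converge and, for all $k\ge0$,
\begin{gather}
\Ls(W_k)\le e^{-\eta\lambda k}\Ls(W_0),\label{conv}\\
\max_{\alpha,\beta}|\Theta(x_\alpha,x_\beta;W_k)-\Theta^\infty(x_\alpha,x_\beta)|\le(v_L/n)^{1/13}.\label{stab}
\end{gather}
Moreover, for every $k$ and every Borel set $B$ of weights,
\begin{equation}\label{dens}
\Pp\{\Omega_*,\ W_k\in B\}\le\exp\big(\eta^{-1/2}(1+\eta k)\big)\,\Pp\{W_0\in B\}.
\end{equation}
\end{theorem}

\begin{theorem}\label{t:low}
Assume (\ref{range}) with $\sigma=1$, and let $L\ge\max\{2,N\}$, $0<\eta\le1$ and $v_L\ge Cn\log L$. Then with probability at least $1-1/L$
\[
\max_\alpha|f(x_\alpha;W_k)|\le e^{-cv_L/n}\qquad\text{for all }k\le e^{cv_L/n}.
\]
\end{theorem}

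\begin{remark}\label{r:main}
(i) If $x_\alpha\ne\pm x_\beta$ for $\alpha\ne\beta$, then $\lambda>0$ can be chosen to depend only on $\sigma_0$ and the angles between the inputs, for all $L\ge2$. Indeed, by the Hermite expansion, $\kappa_l$ is a convex combination of the powers $\tau^j$, $j\ge1$, with infinitely many nonzero coefficients. So the matrix $\{\tau_1(x_\alpha,x_\beta)\}$ is positive definite, uniformly in $\sigma\in[1,1+\sigma_0]$. Schur's inequality $\lambda_{\min}(A\circ B)\ge\lambda_{\min}(A)\min_\alpha B_{\alpha\alpha}$ for positive semidefinite matrices shows that $\lambda_{\min}\{\tau_l\}$ does not decrease with $l$. Since $\kappa_l'(1)\ge1$, it also gives $\lambda_{\min}\{\Theta^\infty\}\ge\frac12\lambda_{\min}\{\tau_1\}$.

(ii) For Gaussian weights, $t=1$, the width $(CN/\lambda)^CL$ suffices. For $t=t_0/L$, where the weights are orthogonal up to $O(L^{-1/2})$, the width $(CN/\lambda)^C$ suffices at every depth. In both cases the loss is reduced by a factor $\varepsilon$ in $(CN/\lambda)^C\log(1/\varepsilon)$ steps. Theorem \ref{t:low} shows that for $\sigma=1$ the dependence on $L$ and $t$ is optimal up to $\log L$.

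(iii) If $\sigma=1+\sigma_0L^{-1/2}$ with $\sigma_0>0$, then $q_l$ is of order $L^{-1/2}$ for most $l$, and every fixed fraction of the layers contributes to the sum in (\ref{vl}). This is the bias-free form of the large-depth scaling of \cite{PSG18}.

(iv) By (\ref{dens}), for fixed $\eta$ and $k$, any property of the initial weights whose probability tends to one is inherited by $W_k$ on $\Omega_*$. This applies in particular to statements about the Jacobian spectrum.

(v) We have not optimized the powers of $N/\lambda$. The constant $t_0$ is arbitrary, but the exactly orthogonal case $t=0$ is not covered, since the law of $W_0$ then has no density. Biases and non-smooth nonlinearities are not treated either.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t:main}]
We use the coordinates
\[
\theta=\sqrt{nL}\,\big(W^l-\sqrt{1-t}\,O^l\big)_{l=1}^L
\]
and regard $O^1,\dots,O^L$ and $a$ as auxiliary randomness. Then (\ref{gd}) is gradient descent in $\theta$ with step $\eta$, and $\Theta$ is the Gram matrix of the gradients in $\theta$. The initial point is a centered Gaussian vector with covariance $\omega^{-2}I$, where $\omega=(Lt)^{-1/2}\le C$.

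Let $V$ be an independent standard Gaussian vector of the same dimension. Following Maurey and Pisier \cite{Pi}, put
\begin{equation}\label{rot}
\theta(u)=\theta\cos\omega u+\omega^{-1}V\sin\omega u .
\end{equation}
A dot denotes a derivative in $u$, taken at $u=0$ unless stated otherwise. The flow $(\theta,V)\mapsto(\theta(u),\dot\theta(u))$ preserves the joint law of $(\theta,V)$. In terms of the weights,
\begin{equation}\label{wu}
W^l(u)=\sqrt{1-t}\,O^l+\sqrt{t/n}\,\big(X^l\cos\omega u+V^l\sin\omega u\big).
\end{equation}
Let $h(u)=x^L(u)/\sqrt{nw_L}$ be the normalized last layer for these weights, so that $f=\ip ah$.

Take $p=\eta^{-1/2}$. By (\ref{width}), $p\ge C(N/\lambda)^4$ and $n\ge p^Cv_L$, with constants as large as we need. Since $a$ is Gaussian and independent of $h(\cdot)$, Lemma \ref{l:der} gives $\|f\|_k+\|\ddot f\|_k\le C\sqrt k$ for $2\le k\le p$. Lemma \ref{l:ker} gives, for each pair of inputs,
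\[
\|\Theta-\Theta^\infty\|_p\le\delta:=p^C(v_L/n)^{1/6},\qquad|\Theta^\infty|\le C .
\]
If the exponent in (\ref{width}) is large enough, then $\delta\le p^{-4}$ and $2p\sqrt\delta\le(v_L/n)^{1/13}$. All the assertions now follow from Theorem \ref{t:gd}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:low}]
The argument is a nonlinear version of the one in \cite{HXP}. For a unit vector $e$ let $\xi=|W^1e|^2$. It has the law of $|\sqrt{1-t}\,e+\sqrt{t/n}\,g|^2$ with $g$ standard Gaussian. Thus $\E\xi=1$ and $\operatorname{Var}\xi\ge2t/n$. The moments of a quadratic Gaussian polynomial are comparable, so $\E|\xi-1|\ge c\sqrt{t/n}$. On the other hand,
\[
(\E|\xi-1|)^2\le4\E(\sqrt\xi-1)^2=8(1-\E\sqrt\xi).
\]
Hence $\E\sqrt\xi\le b:=e^{-ct/n}$, and we may assume that $b\ge1/2$.

Let $J^{k,l}=D^lW^l\cdots D^{k+1}W^{k+1}$. The vector $x^{l-1}$ and the columns of $J^{k,l-1}$ are independent of $W^l$, and neither $\varphi$ nor $D^l$ increases lengths. Therefore $\E|x^l|\le\sqrt n\,b^l$ and $\E\|J^{k,l}\|\le nb^{l-k}$. The hypotheses imply that $n\le L$ and that $L$ is large. Put $P=L^6$. By Markov's inequality, with probability at least $1-1/L$ we have, for all $N$ inputs and all $k\le l$,
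\[
\|J^{k,l}\|\le Pb^{l-k},\qquad|x^l|\le Pb^l,\qquad\|W^l\|\le P,\qquad|a|\le L\sqrt n .
\]

On this event consider any weights with $\max_l\|\widetilde W^l-W^l\|\le P^{-7}$, and mark the corresponding quantities by a tilde. The differences $d^l=\tilde x^l-x^l$ satisfy
\[
d^l=D^lW^ld^{l-1}+e^l,\qquad|e^l|\le P^{-7}|\tilde x^{l-1}|+P^2|d^{l-1}|^2 .
\]
If $|d^k|\le P^{-4}b^k$ for $k<l$, then $|e^k|\le3P^{-6}b^{k-1}$ for $k\le l$, and
\[
|d^l|=\Big|\sum_{k\le l}J^{k,l}e^k\Big|\le3LP^{-5}b^{l-1}\le P^{-4}b^l .
\]
So this bound holds for all $l$. It follows that $E^l=\widetilde D^l\widetilde W^l-D^lW^l$ has norm at most $2P^{-2}$. The identity $\tilde J^{k,l}=J^{k,l}+\sum_{k<j\le l}J^{j,l}E^j\tilde J^{k,j-1}$ then gives $\|\tilde J^{k,l}\|\le2Pb^{l-k}$ by induction.

Since $w_L\ge c/L$, both $|f|$ and the norm of its gradient in each $W^l$ are at most $P^3b^L$ throughout this set of weights. A step of (\ref{gd}) taken there moves each matrix by at most $P^4b^L$. Hence the iterates stay in the set for $k\le P^{-11}b^{-L}$. It remains to use (\ref{qsum}) and $v_L\ge Cn\log L$.
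\end{proof}

\section{Auxiliary Results}

Our first result does not involve the network. Its hypotheses concern only the initial point, and its constants do not depend on the dimension.

\begin{theorem}\label{t:gd}
Let $\theta\in\R^d$ be a centered Gaussian vector with covariance $\omega^{-2}I$. Let $f_1,\dots,f_N$ be smooth functions of $\theta$, which may also depend on randomness independent of $\theta$. For $z_\alpha\in[-1,1]$ put
\[
r_\alpha=f_\alpha-z_\alpha,\qquad\Ls=|r|^2/2,\qquad\Theta_{\alpha\beta}=\ip{\nabla f_\alpha}{\nabla f_\beta}.
\]
Let $\Theta^\infty\ge\lambda I$, $0<\lambda\le1$, be a non-random matrix, and let $\Delta=\max_{\alpha,\beta}|\Theta_{\alpha\beta}-\Theta^\infty_{\alpha\beta}|$. Assume that $\omega\le A$, $|\Theta^\infty_{\alpha\beta}|\le A$ and, with derivatives taken along (\ref{rot}),
\begin{equation}\label{hyp}
\|f_\alpha\|_k\le A\sqrt k\ \ (2\le k\le p),\qquad
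\|\ddot f_\alpha\|_p\le A\sqrt p,\qquad
\|\Theta_{\alpha\beta}-\Theta^\infty_{\alpha\beta}\|_p\le\delta ,
\end{equation}
where $p\ge C(N/\lambda)^4$ and $0<\delta\le p^{-4}$. Here and in the proof the constants depend only on $A$.

Let $\eta=p^{-2}$, $\theta_0=\theta$ and $\theta_{k+1}=\theta_k-\eta\nabla\Ls(\theta_k)$. Then on an event $\Omega_*$ of probability at least $1-e^{-c\sqrt p}$ the sequence $\theta_k$ converges, and for all $k$
\begin{equation}\label{concl}
|r(\theta_{k+1})|\le(1-\eta\lambda/2)|r(\theta_k)|,\qquad\Delta(\theta_k)\le2p\sqrt\delta .
\end{equation}
Moreover, $\E\{\Phi(\theta_k)\mathbf 1_{\Omega_*}\}\le e^{p(1+\eta k)}\E\Phi(\theta_0)$ for every measurable $\Phi\ge0$, which may depend on the auxiliary randomness.
\end{theorem}

\begin{proof}
Let $\mathcal Df=\Tr\nabla^2f-\omega^2\ip\theta{\nabla f}$ be the Ornstein--Uhlenbeck operator, and let $\E_V$ be the expectation in $V$ alone. Since $\ddot f=\ip V{\nabla^2f\,V}-\omega^2\ip\theta{\nabla f}$, we have
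\[
\E_V\ddot f^{\,2}=(\mathcal Df)^2+2\|\nabla^2f\|_{\HS}^2 .
\]
Thus $Z=\max_\alpha(\E_V\ddot f_\alpha^{\,2})^{1/2}$ bounds both $|\mathcal Df_\alpha|$ and $\|\nabla^2f_\alpha\|_{\HS}$. As $N^{1/p}\le C$, we have $\|Z\|_p\le C\sqrt p$. Define also
\begin{equation}\label{zstar}
Z^*(\theta)=\max_\alpha\E_V\sup_{b>0}\frac1b\int_0^b
\Big(\Big|\frac{d^2}{du^2}f_\alpha(\theta(u))\Big|+\Big|\frac d{du}\nabla f_\alpha(\theta(u))\Big|\Big)du .
\end{equation}
The integrand is a stationary process. Its value at $0$ is $|\ddot f_\alpha|+|\nabla^2f_\alpha V|$, whose $L^p$ norm is at most $Cp$. By the maximal ergodic inequality \cite{Kr}, taking the supremum of the time averages increases the $L^p$ norm by a factor of at most $p/(p-1)$. Hence $\|Z^*\|_p\le Cp$, and for a suitable $c$
\[
Y:=c\max\{Z/\sqrt p,\ Z^*/p,\ \Delta/\delta\}\quad\text{satisfies}\quad\|Y\|_p\le1 .
\]

Put $s_k=k\eta$ and
\[
S_k=\Big\{\theta:\ |r|\le\sqrt N\,p^{1/4}e^{-\lambda s_k/2},\quad
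\Delta\le\frac{\lambda}{4N},\quad Y\le e^{2+\lambda s_k/4}\Big\}.
\]
Let $\Omega_k$ be the event that $\theta_j\in S_j$ for all $j\le k$. On $S_k$ we have
\begin{equation}\label{grad}
|\nabla f_\alpha|\le C,\qquad
|\nabla\Ls|\le C\sum_\alpha|r_\alpha|\le C\sqrt N|r|\le CNp^{1/4}e^{-\lambda s_k/2}.
\end{equation}
Since $\nabla^2\Ls=\sum_\alpha(\nabla f_\alpha\nabla f_\alpha^T+r_\alpha\nabla^2f_\alpha)$ and $\mathcal D\Ls=\Tr\Theta+\sum_\alpha r_\alpha\mathcal Df_\alpha$, we also have there
\begin{equation}\label{bk}
\|\nabla^2\Ls\|_{\HS}+|\mathcal D\Ls|+\omega|\nabla\Ls|\le b_k:=CN\big(1+p^{3/4}e^{-\lambda s_k/4}\big),\qquad\eta b_k\le\tfrac12 .
\end{equation}

\emph{Step 1. A gradient step is injective on $S_k$.} For $0\le s\le\eta$ let $T_s\theta=\theta-s\nabla\Ls(\theta)$. Suppose that $T_s\theta=T_s\theta'$ with $\theta,\theta'\in S_k$, and put
\[
b=|\theta-\theta'|=s|\nabla\Ls(\theta)-\nabla\Ls(\theta')| .
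\]
By (\ref{grad}), $b\le Cp^{-3/2}e^{-\lambda s_k/2}$. Since $Z^*\le Cpe^{\lambda s_k/4}$ at both points, we have $\omega b\le1$ and $bZ^*\le1$. Lemma \ref{l:lip} gives
\[
|f_\alpha(\theta)-f_\alpha(\theta')|\le Cb,\qquad
|\nabla f_\alpha(\theta)-\nabla f_\alpha(\theta')|\le Cbpe^{\lambda s_k/4}.
\]
Inserting this in $\nabla\Ls=\sum_\alpha r_\alpha\nabla f_\alpha$, we get $b\le C\eta(N+Np^{5/4})b\le b/2$. Hence $b=0$.

\emph{Step 2. The density.} Let $\pi$ be the density of $\theta_0$. On $S_k$ we have
\begin{align*}
\log\det(I-s\nabla^2\Ls)&\ge-s\Tr\nabla^2\Ls-s^2\|\nabla^2\Ls\|_{\HS}^2,\\
\log\frac{\pi(T_s\theta)}{\pi(\theta)}&=s\omega^2\ip\theta{\nabla\Ls}-\frac{s^2\omega^2}2|\nabla\Ls|^2 .
\end{align*}
The terms linear in $s$ add up to $-s\mathcal D\Ls$. So by (\ref{bk}) the sum of the two lines is at least $-2sb_k$. By Step 1 and the change of variables formula, with the auxiliary randomness fixed,
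\[
\int_{S_k}\Phi(T_s\theta)\pi(\theta)\,d\theta\le e^{2sb_k}\int\Phi(\theta)\pi(\theta)\,d\theta .
\]
We apply this successively to the steps $k,k-1,\dots,0$. Since
\[
2\eta\sum_{j\le k}b_j\le CNs_{k+1}+CNp^{3/4}/\lambda\le p(1+\lambda s_{k+1}/8),
\]
we obtain
\begin{equation}\label{transfer}
\E\{\Phi(T_s\theta_k)\mathbf 1_{\Omega_k}\}\le e^{p(1+\lambda s_{k+1}/8)}\,\E\Phi(\theta_0),\qquad0\le s\le\eta .
\end{equation}

\emph{Step 3. The exceptional event.} Take $\Phi=Y^p$ in (\ref{transfer}). By the Minkowski and Markov inequalities, the probability that $\Omega_k$ occurs and one of the bounds
\begin{equation}\label{good}
Y(\theta_{k+1})\le e^{2+\lambda s_{k+1}/4},\qquad
\frac1\eta\int_0^\eta Y(T_s\theta_k)\,ds\le e^{2+\lambda s_{k+1}/4}
\end{equation}
fails is at most $2e^{-p(1+\lambda s_{k+1}/8)}$. The sum over $k$ is at most $Cp^2e^{-p}$. Also, $Y(\theta_0)\le e^2$ except with probability $e^{-2p}$. By the first bound in (\ref{hyp}) with $k=c\sqrt p$, we have $\max_\alpha|r_\alpha(\theta_0)|\le p^{1/4}$ except with probability $Ne^{-c\sqrt p}$. Let $\Omega_*$ be the event that none of these failures occurs. It has the required probability, and $\Omega_*\subset\Omega_0$.

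\emph{Step 4. Induction.} We work on $\Omega_*$ and assume that $\Omega_k$ occurs. For $j\le k$, by (\ref{grad}) and (\ref{good}), each $\nabla f_\alpha$ varies along the segment $[\theta_j,\theta_{j+1}]$ by at most
\[
|\nabla\Ls(\theta_j)|\int_0^\eta Z(T_s\theta_j)\,ds\le\beta_j:=C\eta Np^{3/4}e^{-\lambda s_j/4}.
\]
Consequently
\[
\big|r(\theta_{k+1})-(I-\eta\Theta(\theta_k))r(\theta_k)\big|
\le CN\beta_k\eta|r(\theta_k)|\le\tfrac14\eta\lambda|r(\theta_k)| .
\]
The spectrum of $\Theta(\theta_k)$ lies in $[3\lambda/4,1/\eta]$, so the first bound in (\ref{concl}) follows.

For $\Delta$ we have two estimates, one useful early and one late:
\[
\Delta(\theta_j)\le C\delta e^{\lambda s_j/4}\quad(j\le k+1),\qquad
|\Delta(\theta_{j+1})-\Delta(\theta_j)|\le C\beta_j\quad(j\le k).
\]
Let $i$ be the first index with $e^{\lambda s_i/4}\ge\delta^{-1/2}$. The first estimate gives $\Delta\le C\sqrt\delta$ up to step $i$, and $C\sum_{j\ge i}\beta_j\le p\sqrt\delta$. Hence $\Delta(\theta_{k+1})\le2p\sqrt\delta\le\lambda/(4N)$.

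Thus $\theta_{k+1}\in S_{k+1}$, and $\Omega_*\subset\Omega_k$ for all $k$. The steps are summable by (\ref{grad}), and the last assertion follows from (\ref{transfer}).
\end{proof}

The lemma used in Step 1 compares two points without any information on the segment between them. It is a variant of the Lusin--Lipschitz estimate of Ambrosio, Bru\`e and Trevisan \cite{ABT}.

\begin{lemma}\label{l:lip}
Let $Z^*$ be given by (\ref{zstar}) and $b=|\theta-\theta'|\le1/\omega$. Then for $f=f_\alpha$
\begin{align*}
|\nabla f(\theta)-\nabla f(\theta')|&\le10b\,\big(Z^*(\theta)+Z^*(\theta')\big),\\
|f(\theta)-f(\theta')|&\le10b\,\big(|\nabla f(\theta)|+|\nabla f(\theta')|\big)+10b^2\big(Z^*(\theta)+Z^*(\theta')\big).
\end{align*}
\end{lemma}

\begin{proof}
By Markov's inequality and Taylor's formula, with probability at least $4/5$ in $V$ the point $\vartheta=\theta(b)$ satisfies
\[
|\nabla f(\vartheta)-\nabla f(\theta)|\le10bZ^*(\theta),\qquad
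|f(\vartheta)-f(\theta)|\le10b|\nabla f(\theta)|+10b^2Z^*(\theta).
\]
The same holds for $\theta'$ and $\theta'(b)$. The laws of $\theta(b)$ and $\theta'(b)$ are isotropic Gaussians with standard deviation $\omega^{-1}\sin\omega b$. Their means are at distance $b\cos\omega b\le\omega^{-1}\sin\omega b$, so their total variation distance is less than $1/2$. Since $1/5+1/5+1/2<1$, some point $\vartheta$ satisfies both pairs of bounds. The triangle inequality finishes the proof.
\end{proof}

We turn to the untrained network and first collect three facts.

(a) The joint law of $(O^l,X^l,V^l)$ is invariant under multiplication by an orthogonal matrix on either side. Hence the Gram matrices of the vectors we propagate form a Markov chain, as in \cite{LNR}. Each layer splits into a \emph{linear half-step} $x\mapsto\sigma Wx$ and a \emph{nonlinear half-step} $y\mapsto O^T\varphi(Oy)$, where $O$ is a fresh Haar matrix. Let $\tilde\gamma$ be a coordinate of a uniform point on the sphere of radius $\sqrt n$. By invariance under the stabilizer of $y$,
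\begin{equation}\label{mean}
O^T\varphi(Oy)=\mu(|y|^2/n)\,y+\zeta,\qquad\E\zeta=0,\qquad\mu(q)=\E\,\tilde\gamma^2T(q\tilde\gamma^2).
\end{equation}
The derivatives of $\mu$ are bounded uniformly in $n$, with $\mu(0)=1$ and $\mu'(0)=-n/(n+2)$. It is essential that the mean in (\ref{mean}) is \emph{exactly} radial at finite $n$, because $\sum_lq_l$ is unbounded, unlike $\sum_lq_l^2$.

(b) The logarithmic Sobolev inequality on $SO(n)$ \cite{Me} implies that $\|F-\E F\|_k\le C\sqrt{k/n}\,\|\nabla F\|_k$ for $k\ge2$ \cite{AS}. Let $u^1,u^2,u^3$ be vectors of length at most $C\sqrt n$, and let $P$ have a polynomially bounded gradient. Then
\begin{equation}\label{conc}
F=\frac1n\sum_{i=1}^nP\big((Ou^1)_i,(Ou^2)_i,(Ou^3)_i\big)
\quad\text{satisfies}\quad\|F-\E F\|_k\le k^Cn^{-1/2}.
\end{equation}
Similarly, in a linear half-step with weights (\ref{wu}), the scalar products of the images of bounded vectors fluctuate by at most $Ck\sqrt{t/n}$ in $L^k$, and so do their derivatives in $u$. Indeed, given $O^l$ they are Gaussian polynomials of degree two, with variance $O(t/n)$ and with mean independent of $O^l$.

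(c) The variables $\xi_l=|W^lx^{l-1}|^2/|x^{l-1}|^2$ are independent copies of the variable $\xi$ of Section 2, and
\[
\E e^{s\xi}=(1-2st/n)^{-n/2}\exp\frac{s(1-t)}{1-2st/n}.
\]
For $s<0$ this is at most $(1-2s/n)^{-n/2}$, so the negative moments of $\xi$ are at most those of $\chi_n^2/n$. Therefore
\begin{equation}\label{xi}
\E e^{s(\xi-1)}\le e^{Cs^2t/n}\quad(|s|\le n/4),\qquad\|\xi^{-1}\|_k\le C\quad(1\le k\le n/4).
\end{equation}

\begin{lemma}\label{l:der}
If $p\ge2$ and $n\ge p^Cv_L$, then $\|h\|_p+\|\dot h\|_p+\|\ddot h\|_p\le C$.
\end{lemma}

\begin{proof}
\emph{The lengths.} Put $\hat q_l=|y^l|^2/n$ and $\hat w_l=|x^l|^2/n$. By (\ref{phi}) and Jensen's inequality,
\begin{equation}\label{hat}
\hat q_l=\sigma^2\xi_l\hat w_{l-1},\qquad\hat w_l^{-1}\ge\hat q_l^{-1}+2/3,\qquad\hat w_l\le1 .
\end{equation}
Iterating and comparing with (\ref{wsum}), we get
\[
|h|^2=\hat w_L/w_L\le C\max_{0\le k\le L}\prod_{l>L-k}\xi_l .
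\]
The products form a martingale in $k$, and $\E\xi^p\le\E e^{p(\xi-1)}$. Doob's inequality and (\ref{xi}) give $\|h\|_{2p}\le C$.

Next, let $B=\sum_l(\hat q_l-\hat w_l)$. By (\ref{hat}), the $l$th term is at least $c\log(1+\hat q_l^2)$ and at least $c\hat w_l^2$. With $M=\sum_l(\xi_l-1)\hat w_{l-1}$ we have
\[
B\le1+(\sigma^2-1)\sum_l\hat w_{l-1}+\sigma^2M\le1+C\sqrt{1+B}+\sigma^2M .
\]
So $B\le C+2\sigma^2M$. Applying (\ref{xi}) layer by layer, we find for $1\le s\le cn/v_L$
\begin{equation}\label{expq}
\E\prod_{l=1}^L(1+\hat q_l^2)^s\le e^{Cs}.
\end{equation}

\emph{An energy.} Write a curve in $\R^n\setminus\{0\}$ as $x(u)=e^{\rho(u)}\nu(u)$ with $|\nu(u)|=1$, and put
\[
\En[x]=1+|\ddot\n u|^2+\ddot\rho^{\,2}+K\dot\rho^{\,4},
\]
where $K\ge1$ is a constant chosen below. Since $|\dot\nu|^2=-\ip\nu{\ddot\nu}$, we have
\begin{equation}\label{jets}
|\dot x|\le C|x|\En^{1/4},\qquad|\ddot x|\le C|x|\En^{1/2}.
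\end{equation}
We claim that, for a given curve before a half-step, the energy $\En^+$ after it satisfies
\begin{equation}\label{step}
\|\En^+\|_p\le
\begin{cases}
(1+C/L)\,\En&\text{for a linear half-step},\\
(1+q^2)^C\,\En&\text{for a nonlinear half-step with }|y|^2=nq .
\end{cases}
\end{equation}
Since $\En[x^0]=1$, this implies $\E\{\En[x^L]^p\prod_l(1+\hat q_l^2)^{-Cp}\}\le C^p$. The Schwarz inequality and (\ref{expq}) then give $\|\En[x^L]\|_{p/2}\le C$. Together with (\ref{jets}) and the bound for $h$, this proves the lemma, after replacing $p$ by a fixed multiple of it.

\emph{Proof of (\ref{step}).} The energy is invariant under multiplication of the curve by a constant, so we can ignore $\sigma$. Dividing it by its value $\En_0$ before the half-step amounts to replacing $u$ by $\En_0^{-1/4}u$, and its constant term $1$ by $\En_0^{-1}$. This change of $u$ only decreases $\omega$ in (\ref{wu}). We may therefore assume that the energy before the half-step equals $1$. By (\ref{jets}), the first two derivatives of the curve are then at most $C$ times its length.

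Let $G=\{G_{ij}\}_{i,j=0}^2$ be the Gram matrix of the new vector and its first two derivatives, divided by the squared length of the old vector. Then $\En^+=\Psi(G)$, where $\Psi$ is a polynomial in the ratios $G_{ij}/G_{00}$. Suppose that $\bar G=\E G$ is bounded, that $\bar G_{00}\ge c$, and that for some $\varepsilon\le1$
\begin{equation}\label{Gb}
\|G-\bar G\|_k\le k^C\varepsilon,\qquad\|G_{00}^{-1}\|_k\le k^C\qquad(2\le k\le n/4).
\end{equation}
The remainder in the first-order Taylor expansion of $\Psi$ at $\bar G$ is at most $C|G-\bar G|^2(1+|G|+G_{00}^{-1})^C$. The linear term is centered. For a constant $b$ and a centered variable $U$ one has $\|b+U\|_p^2\le b^2+(p-1)\|U\|_p^2$ \cite{RX}. Hence
\begin{equation}\label{smooth}
\|\Psi(G)\|_p\le\max\{1,\Psi(\bar G)\}+p^C\varepsilon^2 .
\end{equation}

In a linear half-step,
\[
\E\ip{W(u)x(u)}{W(u')x(u')}=\big(1-t+t\cos\omega(u-u')\big)\ip{x(u)}{x(u')} .
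\]
Since $t\omega^2\le1/L$ and $\omega\le C$, the matrix $\bar G$ differs from the old Gram matrix by $O(1/L)$. By (b) and (c), (\ref{Gb}) holds with $\varepsilon^2=t/n$. As $p^Ct/n\le C/L$, the first case of (\ref{step}) follows from (\ref{smooth}).

In a nonlinear half-step, (\ref{phi}) and the Schwarz inequality give
\begin{equation}\label{inv}
G_{00}^{-1}\le1+|y|^{-2}\sum_i(Oy)_i^4 .
\end{equation}
Let $q_*>0$ be a small constant, and suppose first that $q\ge q_*$. The entries of $G$ are bounded by $C(1+|y|^{-2}\sum_i(O\dot y)_i^4)$. By (\ref{conc}), this bound and the right side of (\ref{inv}) have $L^k$ norms at most $C(1+q)$ for $k\le n^c$. Thus $\|\En^+\|_p\le C(1+q)^C\le(1+q^2)^{C'}$, as required.

Suppose now that $q\le q_*$. The part of each $G_{ij}$ that depends on $O$ is $q$ times an average of the form (\ref{conc}). So (\ref{Gb}) holds with $\varepsilon^2=q^2/n$. Apply (\ref{mean}) to $y(u)$. The vectors $\zeta,\dot\zeta,\ddot\zeta$ are centered and have $L^2$ norms at most $Cq|y|$. Hence $\bar G$ differs by $O(q^2)$ from the normalized Gram matrix of the non-random curve $\mu(|y(u)|^2/n)\,y(u)$.

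This curve has the same direction $\nu(u)$ as $y(u)$. Its logarithmic length is $F(\rho(u))$, where $F(\rho)=\rho+\log\mu(e^{2\rho}/n)$. For $q_*$ small enough we have $1/2\le F'\le1-q$ and $|F''|\le Cq$. By convexity of the square,
\begin{align*}
(F'\ddot\rho+F''\dot\rho^{\,2})^2+K(F'\dot\rho)^4
&\le F'\ddot\rho^{\,2}+\frac{(F'')^2}{1-F'}\dot\rho^{\,4}+K(1-q)\dot\rho^{\,4}\\
&\le\ddot\rho^{\,2}+K\dot\rho^{\,4},
\end{align*}
provided that $K$ is a large enough absolute constant. Thus the mean curve has energy at most $1$, and $\Psi(\bar G)\le1+Cq^2$. The second case of (\ref{step}) now follows from (\ref{smooth}).
\end{proof}

Next we compare two networks with correlated weights. For $m\in[0,1]$ define $\tau_0(m)=\ip x{x'}/n$ and $\tau_l(m)=\kappa_l(m\tau_{l-1}(m))$.

\begin{lemma}\label{l:two}
Consider two networks (\ref{rec})--(\ref{wl}) with inputs $x,x'$ and the same matrices $O^l$. Suppose that the pairs of corresponding entries of their Gaussian matrices are independent and jointly Gaussian with correlation $\varrho$, where $m:=1-t+t\varrho\ge1-1/L$. If $p\ge2$ and $n\ge p^Cv_L$, then their normalized last layers $h,h'$ satisfy
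\begin{equation}\label{two}
\|\ip h{h'}-\tau_L(m)\|_p\le p^C\sqrt{v_L/n}.
\end{equation}
Moreover, on $[-1,1]$,
\begin{equation}\label{kap}
\kappa_l'=1+O(q_l^2),\qquad\kappa_l''=O(q_l^2).
\end{equation}
\end{lemma}

\begin{proof}
We follow the $2\times2$ Gram matrix through the $2L$ half-steps, dividing it by $nq_l$ or $nw_l$ as appropriate. Let $s,s'$ be its diagonal entries and $\tau$ the cosine of the angle between the two vectors. We stop as soon as $s$ or $s'$ leaves $[3/4,5/4]$.

By (b), before stopping the new matrix $G$ satisfies $\|G-\E G\|_k\le k^C\varepsilon_j$ at the $j$th half-step, conditionally on the past. Here $\varepsilon_j^2=t/n$ for a linear half-step and $\varepsilon_j^2=q_l^2/n$ for a nonlinear one. By (\ref{qsum}), $\sum_j\varepsilon_j^2\le Cv_L/n$. The cosine is a bounded function of $G$, smooth near $\E G$. So its conditional mean is the cosine computed from $\E G$ up to $O(\varepsilon_j^2)$, and its fluctuation is at most $k^C\varepsilon_j$ in $L^k$.

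Let $M^*$ be the largest absolute value attained by the three stopped martingales formed by the fluctuations of $s,s',\tau$. The Burkholder and Doob inequalities give
\begin{equation}\label{burk}
\|M^*\|_k\le k^C\sqrt{v_L/n}.
\end{equation}

We now compute $\E G$. A linear half-step maps $(s,s',\tau)$ to $(s,s',m\tau)$. For a nonlinear half-step put $q=q_l$. Let $\tilde\gamma,\tilde\gamma'$ be the first coordinates of the two rotated vectors, each rescaled to length $\sqrt n$. The first row of $O$ is a normalized Gaussian vector. So this pair can be coupled to standard Gaussians $\gamma,\gamma'$ of correlation $\tau$ with error $O(n^{-1/2})$ in every fixed $L^k$.

The mean of the new $s$ is
\[
R(s)=\frac{s\,\E\,\tilde\gamma^2T^2(qs\tilde\gamma^2)}{\E\,\gamma^2T^2(q\gamma^2)} .
\]
By (\ref{phi}), $R(1)=1+O(qn^{-1/2})$ and $R'(s)=1+2q-4qsn/(n+2)+O(q^2)$. For $s\in[3/4,5/4]$ and large $n$ it follows that
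\begin{equation}\label{rad}
R(s)-1=b(s-1)+O(q^2|s-1|)+O\big((1-b)n^{-1/2}\big)
\end{equation}
with some $b\in[0,1-cq]$.

For the cosine put $\psi_s(z)=z\,(T(qsz^2)/\mu(qs)-1)$ and $H(s,s',\tau)=\E\,\psi_s(\tilde\gamma)\psi_{s'}(\tilde\gamma')$. By (\ref{mean}), the cosine computed from $\E G$ is
\begin{equation}\label{cos}
\frac{\tau+H(s,s',\tau)}{\sqrt{(1+H(s,s,1))(1+H(s',s',1))}} .
\end{equation}
The function $\psi_s(z)$ and its derivatives in $s$ and $z$ are $O(q(1+|z|)^C)$. If we set $s=s'=1$ and replace the spherical variables by Gaussian ones, also in $\mu$, then (\ref{cos}) becomes $\kappa_l(\tau)$. Gaussian integration by parts in this representation proves (\ref{kap}). The coupling shows that (\ref{cos}) equals
\begin{equation}\label{cos2}
\kappa_l(\tau)+O\big(q^2(|s-1|+|s'-1|+n^{-1/2})\big).
\end{equation}

We iterate (\ref{rad}), with $b=1$ for the linear half-steps. The weights $\prod_{i>j}b_i$ lie in $[0,1]$ and increase with $j$. Summation by parts therefore bounds the contribution of the martingale by $2M^*$ on every realization. Also $\sum_j(1-b_j)\prod_{i>j}b_i\le1$. By Gronwall's inequality and (\ref{qsum}), up to and including the stopping time,
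\[
|s-1|+|s'-1|\le U:=C\big(M^*+\sqrt{v_L/n}\big).
\]
By (\ref{cos2}), (\ref{kap}), $1-m\le1/L$ and Gronwall's inequality again, $\tau$ stays within $CU$ of its deterministic value.

If $U\le1/4$, the process is never stopped. Hence in all cases
\[
|\ip h{h'}-\tau_L(m)|\le CU(1+|h||h'|).
\]
Now (\ref{two}) follows from (\ref{burk}), Lemma \ref{l:der} and H\"older's inequality.
\end{proof}

The kernel is obtained from the last two lemmas by finite differences.

\begin{lemma}\label{l:ker}
We have $|\Theta^\infty|\le C$. If $p\ge2$ and $n\ge p^Cv_L$, then for any two inputs
\[
\|\Theta(x,x';W_0)-\Theta^\infty(x,x')\|_p\le p^C(v_L/n)^{1/6}.
\]
\end{lemma}

\begin{proof}
Differentiating the recursion for $\tau_l(m)$ shows that $\partial_m\tau_L(1)=L\Theta^\infty$. By (\ref{kap}) and (\ref{qsum}), it also gives $|\partial_m\tau_L|\le CL$ and $|\partial_m^2\tau_L|\le CL^2$ on $[0,1]$. Thus $|\Theta^\infty|\le C$ and
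\begin{equation}\label{taum}
\tau_L(m)=\tau_L(1)-L(1-m)\Theta^\infty+O\big(L^2(1-m)^2\big).
\end{equation}

Let $h(u),h'(u)$ correspond to the inputs $x,x'$ and the weights (\ref{wu}). Let $g(u),g'(u)$ be the same vectors with $V$ replaced by an independent copy $\widetilde V$. Take $u=(v_L/n)^{1/6}$. By stationarity and Lemma \ref{l:der},
\[
\big\|\dot h-u^{-1}(h(u)-h(0))\big\|_{2p}\le Cu ,
\]
and likewise for the other three curves.

We apply Lemma \ref{l:two} to the scalar products of these difference quotients. For equal weights $m=1$. For the pair of weights $W(u),W(0)$, and for the pair $W(u),\widetilde W(u)$ built from $V$ and $\widetilde V$, we have respectively
\begin{align*}
m_1&=1-t+t\cos\omega u=1-u^2/(2L)+O(u^4/L),\\
m_2&=1-t+t\cos^2\omega u=1-u^2/L+O(u^4/L).
\end{align*}
By (\ref{taum}),
\begin{align*}
2u^{-2}\big(\tau_L(1)-\tau_L(m_1)\big)&=\Theta^\infty+O(u^2),\\
u^{-2}\big(\tau_L(m_2)-2\tau_L(m_1)+\tau_L(1)\big)&=O(u^2).
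\end{align*}
Since $u^{-2}\sqrt{v_L/n}=u$, we conclude that
\begin{equation}\label{dots}
\|\ip{\dot h}{\dot h'}-\Theta^\infty\|_p+\|\ip{\dot h}{\dot g}\|_p+\|\ip{\dot h'}{\dot g'}\|_p\le p^Cu .
\end{equation}

Finally, $\ip a{\dot h}=\ip{\nabla_\theta f}V$. Hence $\Theta=\ip a{Qa}$ with $Q=\E_V\,\dot h\,(\dot h')^T$, and
\[
\Tr Q=\E_V\ip{\dot h}{\dot h'},\qquad
\|Q\|_{\HS}^2=\E_{V,\widetilde V}\ip{\dot h}{\dot g}\ip{\dot h'}{\dot g'} .
\]
Given $Q$, the $L^p$ norm of the Gaussian quadratic form $\ip a{Qa}-\Tr Q$ is at most $Cp\|Q\|_{\HS}$. The lemma follows from (\ref{dots}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} S. Aida and D. Stroock, Moment estimates derived from Poincar\'e and logarithmic Sobolev inequalities, Math. Res. Lett. 1 (1994).

\bibitem{ALS} Z. Allen-Zhu, Y. Li and Z. Song, A convergence theory for deep learning via over-parameterization, ICML 2019.

\bibitem{ABT} L. Ambrosio, E. Bru\`e and D. Trevisan, Lusin type approximation of Sobolev by Lipschitz functions, in Gaussian and $\mathrm{RCD}(K,\infty)$ spaces, Adv. Math. 339 (2018).

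\bibitem{BSS} L. Berlyand, R. Sarapin, Y. Shmalo, V. Slavin and S. Sodin, Randomly initialized autoencoders: fixed points and edge-of-chaos, arXiv:2608.14638.

\bibitem{Ch} S. Chatterjee, Convergence of gradient descent for deep neural networks, arXiv:2203.16462.

\bibitem{CH} B. Collins and T. Hayase, Asymptotic freeness of layerwise Jacobians caused by invariance of multilayer perceptron: the Haar orthogonal case, Comm. Math. Phys. 397 (2023).

\bibitem{Cr} A. B. Cruzeiro, \'Equations diff\'erentielles sur l'espace de Wiener et formules de Cameron--Martin non-lin\'eaires, J. Funct. Anal. 54 (1983).

\bibitem{DKR} H. Day, Y. Kahn and D. A. Roberts, Feature learning and generalization in deep networks with orthogonal weights, arXiv:2310.07765.

\bibitem{DH} S. Du and W. Hu, Width provably matters in optimization for deep linear neural networks, ICML 2019.

\bibitem{DLL} S. Du, J. Lee, H. Li, L. Wang and X. Zhai, Gradient descent finds global minima of deep neural networks, ICML 2019.

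\bibitem{Ha} B. Hanin, Random fully connected neural networks as perturbatively solvable hierarchies, J. Mach. Learn. Res. 25 (2024).

\bibitem{HN} B. Hanin and M. Nica, Finite depth and width corrections to the neural tangent kernel, ICLR 2020.

\bibitem{HXP} W. Hu, L. Xiao and J. Pennington, Provable benefit of orthogonal initialization in optimizing deep linear networks, ICLR 2020.

\bibitem{JGH} A. Jacot, F. Gabriel and C. Hongler, Neural tangent kernel: convergence and generalization in neural networks, NeurIPS 2018.

\bibitem{Kr} U. Krengel, \emph{Ergodic Theorems}, de Gruyter, 1985.

\bibitem{LNR} M. Li, M. Nica and D. Roy, The neural covariance SDE: shaped infinite depth-and-width networks at initialization, NeurIPS 2022.

\bibitem{Me} E. Meckes, \emph{The Random Matrix Theory of the Classical Compact Groups}, Cambridge University Press, 2019.

\bibitem{NM} Q. Nguyen and M. Mondelli, Global convergence of deep networks with one wide layer followed by pyramidal topology, NeurIPS 2020.

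\bibitem{Pa} L. Pastur, On random matrices arising in deep neural networks: Gaussian case, arXiv:2001.06188.

\bibitem{PS} L. Pastur and V. Slavin, On random matrices arising in deep neural networks: general i.i.d. case, Random Matrices Theory Appl. 12 (2023).

\bibitem{PSG17} J. Pennington, S. Schoenholz and S. Ganguli, Resurrecting the sigmoid in deep learning through dynamical isometry: theory and practice, NeurIPS 2017.

\bibitem{PSG18} J. Pennington, S. Schoenholz and S. Ganguli, The emergence of spectral universality in deep networks, AISTATS 2018.

\bibitem{Pi} G. Pisier, Probabilistic methods in the geometry of Banach spaces, Lecture Notes in Math. 1206, Springer, 1986.

\bibitem{Ra} R. Ramer, On nonlinear transformations of Gaussian measures, J. Funct. Anal. 15 (1974).

\bibitem{RX} \'E. Ricard and Q. Xu, A noncommutative martingale convexity inequality, Ann. Probab. 44 (2016).

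\bibitem{RYH} D. A. Roberts, S. Yaida and B. Hanin, \emph{The Principles of Deep Learning Theory}, Cambridge University Press, 2022.

\bibitem{SMG} A. Saxe, J. McClelland and S. Ganguli, Exact solutions to the nonlinear dynamics of learning in deep linear neural networks, ICLR 2014.

\bibitem{Xi} L. Xiao, Y. Bahri, J. Sohl-Dickstein, S. Schoenholz and J. Pennington, Dynamical isometry and a mean field theory of CNNs: how to train 10,000-layer vanilla convolutional neural networks, ICML 2018.

\bibitem{Ya} G. Yang, Tensor programs III: neural matrix laws, arXiv:2009.10685.

\bibitem{ZG} D. Zou and Q. Gu, An improved analysis of training over-parameterized deep neural networks, NeurIPS 2019.

\end{thebibliography}

\end{document}
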